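# Douglas–Rachford converges at the principal-angle rate without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demanet and Zhang proved that the Douglas–Rachford iteration for basis pursuit converges at the rate $\cos\theta_1$, provided the solution is unique and the limit of the iteration is nondegenerate. We remove both hypotheses, and do so for every pair of polyhedral convex functions. Every orbit identifies the exact active pattern of its limit and then follows one linear recurrence, which depends only on the problem. The time at which this happens is bounded uniformly over bounded sets of starting points, and the resulting rate is optimal. Consequences include a necessary and sufficient condition for finite termination, and the optimal asymptotic rate of the primal-dual hybrid gradient method on every solvable linear program.

## 1. Background

Basis pursuit is the problem $\min\{\|x\|_1: Ax=b\}$, where $A\in\mathbb R^{m\times n}$ has full row rank. Let $S_\gamma$ be soft thresholding by $\gamma>0$. The Douglas–Rachford (DR) iteration is

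$$
x^k=y^k+A^+(b-Ay^k),\qquad z^k=2x^k-y^k,\qquad y^{k+1}=y^k+S_\gamma(z^k)-x^k. \tag{1}
$$

The three sequences converge to limits $x^*,z^*,y^*$, and $x^*$ is a solution. The limit $y^*$ is a *boundary fixed point* if $|z_j^*|=\gamma$ for some $j$. Otherwise it is an *interior fixed point*.

The main theorem of Demanet and Zhang [1] assumes that the solution is unique and that $y^*$ is interior. It gives $\|y^k-y^*\|\le C(\cos\theta_1)^k$, where $C$ depends on $y^0$. Here $\theta_1$ is the first principal angle between $\ker A$ and the coordinate subspace of the support of $x^*$.

For a boundary limit, [1, §2.5] distinguishes three cases. A coordinate with $|z_j^*|=\gamma$ may eventually satisfy $|z_j^k|\le\gamma$ (Case I), eventually satisfy $|z_j^k|>\gamma$ (Case II), or switch forever (Case III). They obtain the same rate in Case I, a weaker rate in Case II, and no rate in Case III.

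The best related results known to me are of three kinds.

* **Sharp rates under nondegeneracy.** For two subspaces, the rate is the cosine of the Friedrichs angle (Bauschke, Bello Cruz, Nghia, Phan and Wang [2]). Liang, Fadili, Peyré and Luke [3, 4] proved finite identification and this optimal rate for locally polyhedral functions. They assume a nondegeneracy condition on the limit, and [4, Remark 4.4(ii)] calls relaxing it in general "a challenging problem". Boley's spectral analysis [5] assumes uniqueness and strict complementarity.

* **Error-bound rates without nondegeneracy.** Peña, Vera and Zuluaga [6] give linear rates for DR in terms of Hoffman-type constants. Lu and Yang [7], and Díaz, Izquierdo Lehmann, Lu and Yang [8], bound the time that primal-dual methods take to identify the *nondegenerate* indices. The degenerate indices are left free to switch, and the subsequent rate is given by a local error-bound constant.

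* **Special feasibility problems.** Building on Spingarn [9], Bauschke, Dao, Noll and Phan [10] proved finite termination when an affine subspace meets the interior of a polyhedron. Finite identification of maximal supports for a subspace and the nonnegative orthant is proved in [6].

We obtain the sharp rate and exact identification for all polyhedral problems, with no condition on the limit.

## 2. Results

Write $P_K$ for the projection onto a closed convex set $K$, and put $R_K=2P_K-I$ and $\operatorname{par}K=\operatorname{span}(K-K)$.

The *Friedrichs cosine* $c_F(V,W)\in[0,1)$ of two subspaces is the square root of the largest eigenvalue of $P_VP_WP_V$ that is less than $1$. It is $0$ if there is no such eigenvalue. It is symmetric in $V,W$, and it is the cosine of the first principal angle when $V\cap W=\{0\}$.

### Basis pursuit

**Theorem 1.** Let $S$ be the union of the supports of all solutions of basis pursuit, and let $c_F=c_F(\ker A,\mathbb R^S)$. For every bounded set $B\subset\mathbb R^n$ there is $k_0$ such that the following hold for all $y^0\in B$ and all $k\ge k_0$.

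1. $\|y^k-y^*\|\le c_F^{\,k-k_0}\,\|y^0-y^*\|$.
2. $\operatorname{sgn}S_\gamma(z^k)=\operatorname{sgn}x^*$, and $z_j^k=z_j^*$ whenever $|z_j^*|=\gamma$.

Moreover:

3. For Lebesgue-almost every $A$, and for all $b,\gamma,y^0$, either $y^*$ is an interior fixed point or $y^k=y^*$ for all large $k$.

If the solution is unique, then $c_F=\cos\theta_1$ by [1, Lemma 2.1]. So the rate of [1] holds for **every** starting point, with a constant that is uniform on bounded sets. Part 2 shows that **Cases II and III never occur**.

### General polyhedral problems

Let $f,g:\mathbb R^n\to(-\infty,\infty]$ be proper polyhedral convex functions. Assume that $f+g$ attains a finite minimum, and let $X^*$ be its set of minimizers. We absorb the step size $\gamma$ into $f$ and $g$. For $y\in\mathbb R^n$ put

$$
x=\operatorname{prox}_g y,\quad s=y-x,\quad z=x-s,\quad \tilde x=\operatorname{prox}_f z,\quad \tilde s=z-\tilde x .
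$$

Thus $s\in\partial g(x)$ and $\tilde s\in\partial f(\tilde x)$. The DR operator is $\mathcal Ty=y+\tilde x-x$.

For any map $F$, write $F_\lambda=(1-\lambda)I+\lambda F$. We study the iteration $y^{k+1}=\mathcal T_\lambda y^k$ with $0<\lambda<2$, and write $y^*$ for its limit.

The *active pattern* of $y$ is the quadruple of sets

$$
\pi(y)=\big(\partial g(x),\ \partial g^*(s),\ \partial f(\tilde x),\ \partial f^*(\tilde s)\big),
$$

where $f^*,g^*$ are the convex conjugates. It records the primal and dual faces that are active in both proximal steps.

For $\varphi\in\{f,g\}$ define

$$
V_\varphi=\Big(\operatorname{par}\bigcap_{x\in X^*}\partial\varphi(x)\Big)^{\perp}.
$$

The intersection is nonempty, as the proof of Lemma 8 shows. Finally, set

$$
M=\tfrac12(I+R_{V_f}R_{V_g}),\qquad c_F=c_F(V_f,V_g),\qquad \rho_\lambda=\sqrt{(1-\lambda)^2+\lambda(2-\lambda)c_F^2}.
$$

None of these objects depends on $y^0$. Note that $\rho_1=c_F$.

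**Theorem 2.**

(a) *Rate.* For every $\lambda\in(0,2)$ and every $y^0$, we have $\|y^{k+1}-y^*\|\le\rho_\lambda\|y^k-y^*\|$ for all large $k$.

(b) *Uniform exact identification.* Let $\lambda\in[1,2)$ and let $B$ be bounded. There is $k_0$ such that, for all $y^0\in B$ and $k\ge k_0$,

$$
\pi(y^k)=\pi(y^*),\qquad y^{k+1}-y^*=M_\lambda(y^k-y^*),\qquad \|y^k-y^*\|\le\rho_\lambda^{\,k-k_0}\|y^0-y^*\|.
$$

(c) *Optimality.* Suppose $V_f\ne V_g$, which holds whenever $c_F>0$. For every $\lambda\in(0,2)$ there is an orbit with $y^0\neq y^*$ and $\|y^k-y^*\|=\rho_\lambda^k\|y^0-y^*\|$ for all $k$.

The integer $k_0$ depends on $f,g,\lambda$ and $B$. It comes from a compactness argument and is not explicit.

**Corollary 3.** The unrelaxed iteration ($\lambda=1$) terminates finitely from every starting point if and only if $P_{V_f}$ and $P_{V_g}$ commute. In that case the number of steps is bounded on bounded sets. In particular, this holds for the indicator functions of any two polyhedra, one of which meets the interior of the other.

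This extends the affine–polyhedral theorem of [10]. For polyhedra in any dimension, it gives a geometric characterization of finite convergence of the kind asked for in [11, §5].

For the linear program $\min\{c^Tx:Ax=b,\ x\ge0\}$, the primal-dual hybrid gradient method (PDHG) is

$$
x^{k+1}=\big(x^k-\tau(c-A^Tw^k)\big)_+,\qquad w^{k+1}=w^k-\sigma\big(A(2x^{k+1}-x^k)-b\big),
$$

where $\tau,\sigma>0$ and $\tau\sigma\|A\|^2<1$.

**Corollary 4.** Suppose the linear program has a solution, and let $S$ be the union of the supports of its solutions. After a number of steps that is bounded on bounded sets of starting points, $\operatorname{supp}x^k=\operatorname{supp}x^*$, and each step contracts the distance to the limit $(x^*,w^*)$ by a factor of at most

$$
\sqrt{1-\tau\sigma\, s_+(A_S)^2}.
$$

Here $s_+(A_S)$ is the smallest nonzero singular value of the column submatrix $A_S$. Distance is measured in the norm $(\|x\|^2+2\tau\langle Ax,w\rangle+\frac\tau\sigma\|w\|^2)^{1/2}$. The factor is attained by some orbit. If $A_S$ is zero or empty, the method terminates finitely.

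### Standard facts used

* The conjugate of a polyhedral function is polyhedral, and the subdifferential sum rule holds for polyhedral functions [12]. Hence $\mathcal T$ has fixed points. They are the points $x+s$ with $s\in\partial g(x)$ and $-s\in\partial f(x)$, and then $x\in X^*$.

* $\mathcal T$ is firmly nonexpansive, and in particular monotone. For $0<\lambda<2$, $\mathcal T_\lambda$ is nonexpansive and each orbit converges to a fixed point [13]. The map $y^0\mapsto y^*$ is therefore nonexpansive.

* For a closed convex cone $K$ with polar $K^\circ$, the decomposition $e=P_Ke+P_{K^\circ}e$ is the unique one into orthogonal elements of $K$ and $K^\circ$ (Moreau). If $K$ is polyhedral, $P_K$ is linear on each of finitely many polyhedral cones covering $\mathbb R^n$.

* $M$ is normal, and its norm on $(\operatorname{Fix}M)^\perp$ is $c_F$ [2].

## 3. A rigidity theorem for two cones

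Near a fixed point, $\mathcal T$ is the DR operator of two polyhedral cones (§4). The main step of the paper is to determine which orbits of such an operator converge to the apex.

Let $K_1,K_2$ be polyhedral convex cones, and let $T=\frac12(I+R_{K_2}R_{K_1})$. This is the DR operator of their indicator functions, and it is positively homogeneous. For $e\in\mathbb R^n$ define

$$
u(e)=P_{K_1}e,\quad v(e)=P_{K_1^\circ}e,\quad p(e)=P_{K_2}R_{K_1}e,\quad q(e)=P_{K_2^\circ}R_{K_1}e .
$$

Then

$$
e=u+v,\qquad u-v=p+q,\qquad p-q=2Te-e. \tag{2}
$$

Since $u\perp v$ and $p\perp q$, we have $\|2Te-e\|=\|e\|$. Equivalently, $\langle Te,e\rangle=\|Te\|^2$. With $\mu=1-\lambda$, this gives

$$
\|T_\lambda e\|^2=\mu^2\|e\|^2+\lambda(2-\lambda)\|Te\|^2. \tag{3}
$$

Identity (3) also holds for $M$, because subspaces are cones.

### Splitting off the linear part

For $i=1,2$ let

$$
L_i=K_i\cap(-K_i),\qquad L_i'=K_i^\circ\cap(-K_i^\circ)=K_i^\perp,\qquad Z_i=(L_i\oplus L_i')^\perp .
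$$

The space $Z_i$ consists of the degenerate directions. It is zero exactly when $K_i$ is a subspace. We have orthogonal decompositions

$$
K_i=L_i\oplus(K_i\cap Z_i),\qquad K_i^\circ=L_i'\oplus(K_i^\circ\cap Z_i),
$$

and the cones $K_i\cap Z_i$ and $K_i^\circ\cap Z_i$ are pointed. In particular, $P_{K_i}=P_{L_i}+P_{K_i\cap Z_i}P_{Z_i}$.

Let $H$ be the smallest subspace that contains $Z_1+Z_2$ and is invariant under $P_{L_1}$ and $P_{L_2}$. Its orthogonal complement $D=H^\perp$ is also invariant under both projections.

For $d\in D$ and $h\in H$ we have $P_{K_i}(d+h)=P_{L_i}d+P_{K_i}h$. The first summand lies in $D$ and the second in $H$. So each of $u,v,p,q,T$ maps $D$ into $D$ and $H$ into $H$, and its value at $d+h$ is the sum of its values at $d$ and at $h$. Since $d\perp Z_1+Z_2$, we obtain

$$
T_\lambda^k(d+h)=T_\lambda^kd+T_\lambda^kh,\qquad \big(u(d),v(d),p(d),q(d)\big)\in L_1\times L_1'\times L_2\times L_2'. \tag{4}
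$$

Define the *defect*

$$
\delta(e)=\|P_{Z_1}u(e)\|+\|P_{Z_1}v(e)\|+\|P_{Z_2}p(e)\|+\|P_{Z_2}q(e)\|.
$$

**Lemma 5.** For each $\lambda\in(0,2)$ there is $\kappa$ such that

$$
\|h\|\le\kappa\sum_{j=0}^{n-1}\delta(T_\lambda^jh)\qquad\text{for all }h\in H.
$$

*Proof.* The sum is continuous and positively homogeneous in $h$. By compactness of the unit sphere, it suffices to show that it vanishes on $H$ only at $0$.

Write $R_i=R_{L_i}$ and $G=R_2R_1$. If $\delta(e)=0$, then $u,v,p,q$ lie in $L_1,L_1',L_2,L_2'$ respectively. By (2),

$$
e\perp Z_1,\qquad R_1e\perp Z_2,\qquad T_\lambda e=(1-\tfrac\lambda2)e+\tfrac\lambda2Ge .
$$

Suppose the sum vanishes at $h\in H$. Then the vectors $T_\lambda^jh$ with $j<n$ span the same space as the vectors $G^jh$ with $j<n$. By Cayley–Hamilton, this space contains $G^kh$ for every $k\in\mathbb Z$. Hence $G^kh\perp Z_1$ and $R_1G^kh\perp Z_2$ for all $k\in\mathbb Z$. Since $R_iZ_i=Z_i$, we also get $R_1G^kh\perp Z_1$ and $G^{k+1}h\perp Z_2$.

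The maps $G^k$ and $R_1G^k$ make up the group generated by $R_1$ and $R_2$. The orthogonal complement of the orbit of $h$ under this group is invariant under $R_1,R_2$ and contains $Z_1+Z_2$. It therefore contains $H$. So $h\perp h$, and $h=0$. ∎

**Theorem 6 (rigidity).** Let $h\in H$ and suppose that $T_\lambda^kh\to0$. If $0<\lambda\le1$, then $Th=0$. If $1<\lambda<2$, then $h=0$.

The proof sums the orbit with growing weights $t^k$. The inequality for positive combinations of iterates in Step 2 has a precursor in [9, 10]. Step 4 is the usual argument behind the Datko–Pazy stability theorem.

*Proof.* Let $\Omega=\{h\in H:T_\lambda^kh\to0\}$. This set is invariant under $T_\lambda$ and under positive scaling. It is closed, because the limit of an orbit depends continuously on its starting point. We may assume $\Omega\ne\{0\}$. For $h\in\Omega$ write $h_k=T_\lambda^kh$.

**Step 1: the worst decay rate.** Put

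$$
a_k=\max\{\|h_k\|:h\in\Omega,\ \|h\|\le1\}.
$$

The continuous functions $h\mapsto\|h_k\|$ decrease to $0$ on a compact set, so $a_k\to0$ by Dini's theorem. Also $a_{j+k}\le a_ja_k$. Hence

$$
r:=\lim_k a_k^{1/k}=\inf_{k\ge1}a_k^{1/k}<1 .
$$

In particular $a_k\ge r^k$. By (3), $r\ge|\mu|$.

Let $t_*=1/r\in(1,\infty]$, and fix $t_0\in(1,t_*)$. In Steps 2 and 3 we take $t\in[t_0,t_*)$, so that $1-t\mu>0$. Constants $C_i$ are independent of $t$ and of $h\in\Omega$.

**Step 2: the weighted vector sums are bounded.** The series

$$
E=\sum_{k\ge0}t^kh_k,\qquad W=\sum_{k\ge0}t^k\,Th_k,\qquad u_t=\sum_{k\ge0}t^ku(h_k)
$$

converge absolutely, as do the analogous series $v_t,p_t,q_t$.

The weights are positive, so $u_t\in K_1$, $v_t\in K_1^\circ$, $p_t\in K_2$ and $q_t\in K_2^\circ$. Thus $\langle u_t,v_t\rangle\le0$ and $\langle p_t,q_t\rangle\le0$. Summing (2) gives

$$
\|E\|=\|u_t+v_t\|\le\|u_t-v_t\|=\|p_t+q_t\|\le\|p_t-q_t\|=\|2W-E\|. \tag{5}
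$$

Hence $\langle W,W-E\rangle\ge0$. Summing the recurrence $h_{k+1}=\mu h_k+\lambda Th_k$ gives

$$
(1-t\mu)E=h+t\lambda W. \tag{6}
$$

Multiply the inequality $\langle W,W-E\rangle\ge0$ by $1-t\mu$. Using (6) and $\mu+\lambda=1$, we get

$$
(1-t)\|W\|^2-\langle W,h\rangle\ge0 .
$$

Therefore

$$
\|W\|\le\frac{\|h\|}{t-1},\qquad \|E\|\le\Big(1+\frac{t\lambda}{t-1}\Big)\frac{\|h\|}{1-t\mu}.
$$

The ratios $t/(t-1)$ and $(1-t\mu)/(t-1)$ are bounded for $t\ge t_0$. By (5), each of $u_t,v_t,p_t,q_t$ has norm at most

$$
\|2W-E\|\le \frac{C_1\|h\|}{1-t\mu}.
$$

**Step 3: the weighted sums of norms are bounded.** The vectors $P_{Z_1}u(h_k)$ lie in the pointed closed convex cone $K_1\cap Z_1$. Choose a vector $\zeta$ with $\langle\zeta,x\rangle\ge\|x\|$ on this cone. Then

$$
\sum_kt^k\|P_{Z_1}u(h_k)\|\le\langle\zeta,P_{Z_1}u_t\rangle\le\|\zeta\|\,\|u_t\|.
$$

The other three terms of $\delta$ are treated in the same way. So $\sum_kt^k\delta(h_k)\le C_2\|h\|/(1-t\mu)$. Applying Lemma 5 to each $h_k$ and using $t\ge1$, we obtain

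$$
\sum_{k\ge0}t^k\|h_k\|\le\kappa n\sum_{k\ge0}t^k\delta(h_k)\le\frac{C_3\|h\|}{1-t\mu}
\qquad(h\in\Omega,\ t_0\le t<t_*). \tag{7}
$$

**Step 4: $r\le\max(\mu,0)$.** Suppose not. Then $t_*$ is finite and $1-t_*\mu>0$. Letting $t\uparrow t_*$ in (7) gives

$$
\sum_{k\ge0}r^{-k}\|h_k\|\le C_4\|h\|\qquad(h\in\Omega).
$$

Applied to $h_j\in\Omega$, this yields $r^{-k}\|h_k\|\le C_4\,r^{-j}\|h_j\|$ for $0\le j\le k$. Summing over these $j$ gives

$$
(k+1)\,r^{-k}\|h_k\|\le C_4^2\|h\|.
$$

So $a_k\le C_4^2r^k/(k+1)$. For large $k$ this contradicts $a_k\ge r^k$.

**Step 5: conclusion.** We now have $|\mu|\le r\le\max(\mu,0)$.

If $\lambda>1$, then $\mu<0$ and these inequalities are incompatible. So $\Omega=\{0\}$.

If $\lambda=1$, then $\mu=r=0$. By (7), $t\|h_1\|\le C_3\|h\|$ for arbitrarily large $t$. Thus $Th=h_1=0$.

If $\lambda<1$, then $r=\mu>0$. Put $\xi_k=\mu^{-k}h_k$. By homogeneity and (3),

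$$
\xi_{k+1}=\xi_k+\frac\lambda\mu T\xi_k,\qquad \|\xi_{k+1}\|^2=\|\xi_k\|^2+\frac{\lambda(2-\lambda)}{\mu^2}\|T\xi_k\|^2 .
$$

The norms $\|\xi_k\|$ are nondecreasing, so the terms $k\ge j$ in (7) give $(t\mu)^j\|\xi_j\|\le C_3\|h\|$. Letting $t\uparrow1/\mu$ shows that $(\xi_k)$ is bounded. The second identity then gives $T\xi_k\to0$.

Let $\xi$ be a cluster point of $(\xi_k)$. Then $T\xi=0$, so monotonicity gives $\langle T\xi_k,\xi_k-\xi\rangle\ge0$. By the first identity, $\|\xi_k-\xi\|$ is nondecreasing. It has a subsequence tending to $0$, so it vanishes identically. Hence $h=\xi_0=\xi$, and $Th=0$. ∎

## 4. The local model

The following localization is standard in polyhedral analysis. A version for linear programs is used in [7].

**Lemma 7.** Let $\varphi$ be a proper polyhedral convex function and let $\bar w\in\mathbb R^n$. Put $\bar x=\operatorname{prox}_\varphi\bar w$ and $\bar s=\bar w-\bar x$. Let $Q=\partial\varphi(\bar x)$ and $Q'=\partial\varphi^*(\bar s)$, and let $K$ be the normal cone of $Q$ at $\bar s$. Then

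$$
K\cap(-K)=(\operatorname{par}Q)^\perp,\qquad K^\perp=(\operatorname{par}Q')^\perp .
$$

For all small $e$, with $u=P_Ke$ and $v=P_{K^\circ}e$,

$$
\operatorname{prox}_\varphi(\bar w+e)=\bar x+u,\qquad
\partial\varphi(\bar x+u)=\operatorname*{argmax}_Q\langle\cdot,u\rangle,\qquad
\partial\varphi^*(\bar s+v)=\operatorname*{argmax}_{Q'}\langle\cdot,v\rangle .
$$

*Proof.* By polyhedrality, $\varphi(\bar x+u)=\varphi(\bar x)+\sup_Q\langle\cdot,u\rangle$ for all $u$ near $0$. This gives the formula for $\partial\varphi(\bar x+u)$.

Near $\bar s$, the polyhedron $Q$ coincides with $\bar s+K^\circ$. So $\bar s+v\in Q$ for small $e$. This point maximizes $\langle\cdot,u\rangle$ on $Q$, because $\bar s$ does and $v\perp u$. Thus $\bar s+v\in\partial\varphi(\bar x+u)$, which is the proximal formula. The identity $K\cap(-K)=(\operatorname{par}Q)^\perp$ follows from the definition of $K$.

The proximal formula determines $K$ uniquely. Since $\operatorname{prox}_{\varphi^*}=I-\operatorname{prox}_\varphi$, the corresponding cone for $\varphi^*$ is $K^\circ$. Applying what we have proved to $\varphi^*$ gives the other two formulas. ∎

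We call $K$ the *cone of $\varphi$ at $\bar w$*.

Fix $\bar y=\bar x+\bar s\in\operatorname{Fix}\mathcal T$, where $\bar x=\operatorname{prox}_g\bar y$. Let $K_1$ be the cone of $g$ at $\bar y$, and let $K_2$ be the cone of $f$ at $\bar x-\bar s$. We use the notation of §3 for these cones.

Choose $\varepsilon>0$ so that Lemma 7 holds in both cases for $\|e\|<\varepsilon$. Since $R_{K_1}$ preserves norms and $T_\lambda$ does not increase them,

$$
\mathcal T_\lambda^k(\bar y+e)=\bar y+T_\lambda^ke\qquad(\|e\|<\varepsilon,\ k\ge0). \tag{8}
$$

By Lemma 7, the entries of $\pi(\bar y+e)$ are the faces of the entries of $\pi(\bar y)$ exposed by $u(e),v(e),p(e),q(e)$. These faces do not change when the four vectors are scaled by a positive number, or shifted by elements of $L_1,L_1',L_2,L_2'$ respectively. So (4) gives

$$
\pi(\bar y+d+h)=\pi(\bar y+\beta h) \tag{9}
$$

whenever $d\in D$, $h\in H$, $\beta>0$, $\|d+h\|<\varepsilon$ and $\|\beta h\|<\varepsilon$.

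**Lemma 8.** At every fixed point,

$$
L_1\subset V_g,\quad L_1'\subset V_g^\perp,\qquad L_2\subset V_f,\quad L_2'\subset V_f^\perp .
$$

Consequently $T=M$ on $D$.

*Proof.* Let $Q_g=\bigcap_{x\in X^*}\partial g(x)$. For $x\in X^*$ we have

$$
g(x)\ge g(\bar x)+\langle\bar s,x-\bar x\rangle,\qquad f(x)\ge f(\bar x)-\langle\bar s,x-\bar x\rangle .
$$

The sum of these inequalities is an equality, so both are equalities.

If $\nu\in L_1'$ is small, then $\bar s\pm\nu\in\partial g(\bar x)$. Together with the equality for $g$, this forces $\langle\nu,x-\bar x\rangle=0$. The affine minorants of $g$ at $\bar x$ with slopes $\bar s\pm\nu$ therefore touch $g$ at every $x\in X^*$. Hence $\bar s\pm\nu\in Q_g$. So $Q_g$ is nonempty and $L_1'\subset\operatorname{par}Q_g=V_g^\perp$.

The inclusion $Q_g\subset\partial g(\bar x)$ gives $L_1\subset V_g$. The argument for $f$ is the same. The last assertion follows from (2) and (4). ∎

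Define the *degree* of the fixed point by $\deg\bar y=\dim Z_1+\dim Z_2$.

**Lemma 9.** If $w\in H$, $Tw=w$ and $0<\|w\|<\varepsilon$, then $\bar y+w$ is a fixed point of $\mathcal T$ and $\deg(\bar y+w)<\deg\bar y$.

*Proof.* The point is fixed by (8). Mark the objects attached to $\bar y+w$ with hats, and evaluate $u,v,p,q$ at $w$. Applying Lemma 7 at both fixed points gives

$$
P_{\hat K_1}e=P_{K_1}(w+e)-P_{K_1}w\qquad\text{for small }e.
$$

For small $e\in L_1+\mathbb Ru$, the Moreau decomposition of $w+e$ is $(u+e)+v$, so the right side equals $e$. For small $e\in L_1'+\mathbb Rv$, the decomposition is $u+(v+e)$, so the right side vanishes. Thus $L_1+\mathbb Ru\subset\hat L_1$ and $L_1'+\mathbb Rv\subset\hat L_1'$. The same argument applies to $K_2$ at $R_{K_1}w=p+q$. We obtain

$$
\hat Z_1\subset Z_1\cap\{u,v\}^\perp,\qquad \hat Z_2\subset Z_2\cap\{p,q\}^\perp .
$$

If the degree did not drop, we would have $\delta(w)=0$. Since $w$ is fixed, Lemma 5 would then give $w=0$. ∎

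## 5. Proof of Theorem 2

Because $M$ is normal, $M_\lambda$ preserves the component of a vector in $\operatorname{Fix}M$. Therefore

$$
M_\lambda^ke\to0\quad\Longrightarrow\quad e\perp\operatorname{Fix}M\quad\Longrightarrow\quad\|Me\|\le c_F\|e\|. \tag{10}
$$

### Part (a)

Use the local model at $\bar y=y^*$. For large $k$ the error $e_k=y^k-y^*$ has norm less than $\varepsilon$. Write $e_k=d_k+h_k$ with $d_k\in D$ and $h_k\in H$.

By (4), (8) and Lemma 8, $d_{k+1}=M_\lambda d_k$ and $h_{k+1}=T_\lambda h_k$. Both sequences tend to $0$, so Theorem 6 gives $Th_k=0$. By (10),

$$
\|Te_k\|=\|Md_k\|\le c_F\|d_k\|\le c_F\|e_k\|.
$$

Now (3) gives $\|e_{k+1}\|\le\rho_\lambda\|e_k\|$.

### Part (b)

Let $1\le\lambda<2$. Call a point *settled* if it and all its iterates have the same pattern as their limit. Iterates of settled points are settled. Call a point *good* if it has a neighborhood that some power of $\mathcal T_\lambda$ maps into the set of settled points. Two properties follow from the definition.

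* If the limit of the orbit of $y$ is good, then $y$ is good, by continuity of the powers of $\mathcal T_\lambda$.
* A compact set of good points is mapped into the settled points by a single power of $\mathcal T_\lambda$.

To prove the assertion about patterns, it therefore suffices to show that every fixed point $\bar y$ is good. We use strong induction on $\deg\bar y$.

In the local model at $\bar y$, let

$$
\Sigma=\{h\in T_\lambda(H):\|h\|=\varepsilon/2\}.
$$

The set $T_\lambda(H)$ is a finite union of polyhedral cones, so $\Sigma$ is compact. If $\deg\bar y=0$, then $H=\{0\}$ and $\Sigma$ is empty.

Let $h=T_\lambda h'\in\Sigma$ with $h'\in H$, and let $w=\lim_kT_\lambda^kh\in H$. If $w=0$, then Theorem 6 applied to $h'$ gives $h=0$, because $\lambda\ge1$. This is impossible, so $0<\|w\|\le\varepsilon/2$. By Lemma 9 and the induction hypothesis, $\bar y+w$ is good. Hence $\bar y+h$ is good. By compactness there is $j$ such that $\mathcal T_\lambda^j(\bar y+\Sigma)$ consists of settled points.

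Now take any $y=\bar y+d+h$ with $d\in D$, $h\in H$ and $\|d+h\|<\varepsilon$.

* If $T_\lambda h=0$, the orbit of $\mathcal T_\lambda y$ and its limit lie in $\bar y+D$. By (9) they all have pattern $\pi(\bar y)$.
* Otherwise $\beta T_\lambda h\in\Sigma$ for some $\beta>0$. By (4), (8), (9) and homogeneity, the orbits of $\mathcal T_\lambda y$ and of $\bar y+\beta T_\lambda h$ have the same pattern at every step, and so do their limits.

In both cases $\mathcal T_\lambda^{j+1}y$ is settled. Thus $\bar y$ is good, which completes the induction. Applying the second property above to the closure of $B$, we obtain $k_0$ with $\pi(y^k)=\pi(y^*)$ for all $y^0\in B$ and $k\ge k_0$.

It remains to derive the recurrence. Suppose $\pi(y)=\pi(y^*)$, and use the subspaces attached to $y^*=x^*+s^*$. Every $\eta\in\partial g(x)=\partial g(x^*)$ satisfies $\langle\eta,x-x^*\rangle=g(x)-g(x^*)$. Hence

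$$
x-x^*\in(\operatorname{par}\partial g(x^*))^\perp=L_1 .
$$

The same argument for $g^*$ gives $s-s^*\in L_1'$. By Lemma 8, $z-z^*=R_{V_g}(y-y^*)$. Repeating this for $f$ and $f^*$, and using $\tilde x-\tilde s=2\mathcal Ty-y$, we get

$$
(2\mathcal Ty-y)-y^*=R_{V_f}R_{V_g}(y-y^*).
$$

Thus $\mathcal Ty-y^*=M(y-y^*)$, which proves the recurrence. The error bound follows from (10), identity (3) for $M$, and $\|y^{k_0}-y^*\|\le\|y^0-y^*\|$.

### Part (c)

Choose a fixed point $\bar y$ of least degree. Suppose $H\ne\{0\}$. By Theorem 6, the $T_{3/2}$-orbit of a small nonzero $h\in H$ has a nonzero limit. Lemma 9 then gives a fixed point of smaller degree, a contradiction. So $D=\mathbb R^n$, and $T=M$ by Lemma 8.

Since $V_f\ne V_g$, we have $M\ne I$. Choose $e\perp\operatorname{Fix}M$ with $0<\|e\|<\varepsilon$ and $M^TMe=c_F^2e$. By normality, every $M_\lambda^ke$ lies in the same eigenspace of $M^TM$. So (3) gives $\|M_\lambda^ke\|=\rho_\lambda^k\|e\|$. By (8), the orbit of $y^0=\bar y+e$ has the required property. ∎

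## 6. Proofs of the applications

### Theorem 1, parts 1 and 2

Take $f=\gamma\|\cdot\|_1$, let $g$ be the indicator function of $\{x:Ax=b\}$, and let $\lambda=1$. Then $V_g=\ker A$. In the set $\bigcap_{x\in X^*}\partial f(x)$, the coordinates in $S$ are fixed and the others range over $[-\gamma,\gamma]$. So $V_f=\mathbb R^S$.

The last two entries of $\pi(y)$ determine, for each $j$, which of the five sets

$$
(-\infty,-\gamma),\quad\{-\gamma\},\quad(-\gamma,\gamma),\quad\{\gamma\},\quad(\gamma,\infty)
$$

contains $z_j$. Both parts now follow from Theorem 2(b). ∎

### Theorem 1, part 3

Let $A_j$ be the $j$th column of $A$. For disjoint index sets $F,J$, let $\mathcal W(F,J)$ be the set of $w\in\mathbb R^m$ such that $A_F^Tw\ne0$ and

$$
A_FA_F^Tw=\beta A_JA_J^Tw\qquad\text{for some }\beta>0. \tag{11}
$$

**Claim.** For almost every $A$, we have $A_j^Tw\ne0$ whenever $w\in\mathcal W(F,J)$ and $j\notin F\cup J$.

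There are finitely many choices of $F,J,j$, so we may fix them. We use induction on $|J|$. If $J$ is empty, so is $\mathcal W(F,J)$. If $|F\cup J|\le m$, the columns involved are linearly independent for almost every $A$, and $\mathcal W(F,J)$ is again empty.

Otherwise, $A_FA_F^T+A_JA_J^T$ is positive definite for almost every $A$. Then (11) has nonzero solutions for only finitely many $\beta$, since $\beta/(1+\beta)$ must be a generalized eigenvalue of $A_FA_F^T$ relative to this matrix. Positive definiteness also shows that each nonzero solution satisfies $A_F^Tw\ne0$.

Fix $i\in J$. A solution space of dimension at least two would contain some $w\neq0$ with $A_i^Tw=0$. This $w$ would lie in $\mathcal W(F,J\setminus\{i\})$, which the induction hypothesis excludes for almost every $A$. So $\mathcal W(F,J)$ lies in finitely many lines, and these depend only on the columns in $F\cup J$. Almost every $A_j$ is orthogonal to none of them. The exceptional sets are semialgebraic, hence measurable, and Fubini's theorem proves the claim.

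Now let $A$ satisfy the claim, and suppose $|z_j^*|=\gamma$. Put $F=\operatorname{supp}x^*$, so that $j\notin F$. In the local model at $y^*$ we have $L_1=\ker A$ and $L_2=\mathbb R^F$. The cone $K_2$ is a product whose $j$th factor is a half-line. So the $j$th coordinate vector lies in $Z_2$, and every vector in $D$ has $j$th coordinate zero.

The space $D$ is invariant under $\Pi=A^+A=I-P_{L_1}$ and $P=P_{L_2}$. Suppose that $\Pi P\Pi$ has an eigenvector in $D$ with eigenvalue $\omega\in(0,1)$. This eigenvector has the form $A^Tw\neq0$, and

$$
A_j^Tw=0,\qquad A_FA_F^Tw=\omega AA^Tw .
$$

Then $w\in\mathcal W(F,J)$, with $J$ the complement of $F\cup\{j\}$ and $\beta=\omega/(1-\omega)$. This contradicts the claim.

So $\Pi P\Pi$ is idempotent on $D$. The operator $Y=(I-\Pi)P\Pi$ on $D$ satisfies $Y^TY=\Pi P\Pi-(\Pi P\Pi)^2=0$. Hence $P\Pi=\Pi P\Pi$ is symmetric on $D$, so $P$ and $\Pi$ commute there. It follows that $T=\frac12(I+R_{L_2}R_{L_1})$ is idempotent on $D$.

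By Theorem 6, $y^k-y^*\in D$ for large $k$. The orbit is therefore eventually constant. ∎

### Corollary 3

Two orthogonal projections commute exactly when their Friedrichs cosine is $0$; the computation with $Y$ above proves the nontrivial direction. If $c_F=0$, Theorem 2(b) gives $y^{k_0+1}=y^*$. If $c_F>0$, Theorem 2(c) gives an orbit that does not terminate.

Suppose a common point of two polyhedra is interior to one of them. The subdifferential of that indicator function at this point is $\{0\}$. Its subspace $V_\varphi$ is then $\mathbb R^n$, so the projections commute. ∎

### Corollary 4

We use the lifting of O'Connor and Vandenberghe [14]. Put

$$
\Lambda=\big((\tau\sigma)^{-1}I-AA^T\big)^{1/2},\qquad \hat A=[A\ \ \Lambda].
$$

Then $\Lambda$ is invertible and $\hat A\hat A^T=(\tau\sigma)^{-1}I$. On $\mathbb R^n\times\mathbb R^m$, let $g(x,\xi)=\tau c^Tx$ if $x\ge0$ and $\xi=0$, and let $g=+\infty$ otherwise. Let $f$ be the indicator function of $\{\hat A(x,\xi)=b\}$.

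The linear map $(x,w)\mapsto y=(x,0)+\tau\hat A^Tw$ is a bijection. It carries the norm in the statement to the Euclidean norm. Direct substitution gives

$$
\operatorname{prox}_gy^k=(x^{k+1},0),\qquad
\operatorname{prox}_f\big(2(x^{k+1},0)-y^k\big)=(2x^{k+1}-x^k,0)+\tau\hat A^T(w^{k+1}-w^k).
$$

Hence $y^{k+1}=\mathcal Ty^k$.

Here $V_g=\mathbb R^S\times\{0\}$ and $V_f=\ker\hat A$, so $P_{V_f}=I-\tau\sigma\hat A^T\hat A$. On $V_g$, the operator $P_{V_g}P_{V_f}P_{V_g}$ is $I-\tau\sigma A_S^TA_S$. Thus $c_F^2=1-\tau\sigma s_+(A_S)^2$, or $c_F=0$ if $A_S$ is zero or empty. The first entry of $\pi(y^k)$ determines $\operatorname{supp}x^{k+1}$. Now apply Theorem 2(b) and (c). ∎

## 7. The remaining hypotheses are needed

Take $n=m=1$, $A=1$, $b=0$, $\gamma=1$ and $y^0>1$. Then $V_f=V_g=\{0\}$ and $c_F=0$.

**Identification fails for $\lambda<1$.** In this case $y^k=1+(1-\lambda)^k(y^0-1)$. The thresholded iterate equals $1-y^k$, which is never zero, although $x^*=0$. So the restriction $\lambda\ge1$ in Theorem 2(b) is sharp.

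**Polyhedrality cannot be weakened to piecewise linear-quadratic.** Take $\lambda=1$ and $f(x)=|x|+x^2/(2\alpha)$, the regularized objective of [1]. Then $y^k=1+(1+\alpha)^{-k}(y^0-1)$. Both identification and the rate $c_F=0$ fail.

Example 3 of [1], which uses a partial Fourier matrix, reports slower convergence for two runs that appeared in double precision to approach boundary fixed points. Theorem 1 excludes this as asymptotic behavior for real data in exact arithmetic. It makes no claim about the complex $\ell^1$ norm, which is not polyhedral.
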